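\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Rem}[The]{Remark}
\newtheorem{Def}[The]{Definition}
\newtheorem{Not}[The]{Notation}
\newcommand{\db}{\bar\partial}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle\langle #1,\,#2\rangle\rangle}

\begin{document}

\begin{center}
{\Large\bf Torsion, Small Eigenvalues and the Fr\"olicher\\[1ex] Spectral Sequence: Two Short Proofs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1ex}

\noindent{\small{\bf Abstract.} Popovici proved that the Fr\"olicher spectral sequence of an $n$-dimensional compact Hermitian manifold degenerates at $E_2$ if the torsion operator and its adjoint annihilate the $\Delta''$-harmonic forms of degrees $1,\dots,n$. He deduced this from a formula expressing the dimension of each page as a number of small eigenvalues of a rescaled Laplacian $\Delta_h$. We give short, mutually independent proofs of both results. The first takes a few lines, rests on one commutation relation of Demailly's, and yields degeneration already at $E_1$. The second consists in conjugating $d$, by an $L^2$-bounded unipotent operator, to the sum of the differentials of the spectral sequence. It determines every eigenvalue of $\Delta_h$ up to a factor $1+O(h)$.}

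\section{Introduction}\label{section:introd}

Let $\omega$ be a Hermitian metric on a compact complex manifold $X$ of dimension $n\geq 1$. The Fr\"olicher spectral sequence $(E_r,\,d_r)$ leads from the Dolbeault cohomology of $X$ to its De Rham cohomology, and it degenerates at $E_1$ when $d\omega=0$. One way to measure the failure of this K\"ahler condition is the {\bf torsion operator}
$$\tau:=[\Lambda,\,\partial\omega\wedge\cdot],$$
where $\Lambda$ is the adjoint of $L:=\omega\wedge\cdot$. In connection with his conjecture on SKT manifolds [Pop16], Popovici showed in [Pop17, Theorem 1.2] that condition (\ref{eqn:hyp}) below forces degeneration at $E_2$. We prove his theorem with a stronger conclusion. The Laplacians of $d$, $\partial$ and $\db$ are written $\Delta$, $\Delta'$ and $\Delta''$.

\begin{The}\label{The:degeneration} Suppose that
\begin{equation}\label{eqn:hyp}
\ker\Delta''\subset\ker\,[\tau,\,\tau^\star]\qquad\mbox{on $k$-forms, for } k=1,\dots,n.
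\end{equation}
Then $\ker\Delta''=\ker\Delta'=\ker\Delta$ in all degrees, and the Fr\"olicher spectral sequence of $X$ {\bf degenerates at $E_1$}. In particular, it degenerates at $E_2$.
\end{The}

The original argument goes through an adiabatic limit. Ours uses only the identity $[\db^\star,\,L]=i(\partial+\tau)$ of [Dem84] and its adjoint. If $u$ is $\Delta''$-harmonic and $\tau u=0$, this identity makes the $\db$-closed form $\partial u$ also $\db^\star$-exact, hence zero. The proof is given in $\S$\ref{section:degeneration}, which can be read straight away. Related uses of Demailly's identities on harmonic forms occur in [Pop16] and in Wilson's work [Wil19], but we have not seen the $E_1$ conclusion stated before.

\vspace{2ex}

The adiabatic limit formula of [Pop17] is thus not needed for Theorem \ref{The:degeneration}. It is, however, the other main result of that paper, and it holds for every metric, so we reprove it as well. For $h>0$, put
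$$d_h:=h\partial+\db,\qquad \Delta_h:=d_hd_h^\star+d_h^\star d_h,$$
and let $\lambda_1^k(h)\leq\lambda_2^k(h)\leq\cdots$ be the eigenvalues of $\Delta_h$ on $k$-forms, repeated according to multiplicity. Set $E_r^k:=\bigoplus_{p+q=k}E_r^{p,\,q}$.

\begin{The}[{[Pop17, Theorem 1.3]}]\label{The:count} For any Hermitian metric on $X$, any $r\geq 1$ and any $k\in\{0,\dots,2n\}$,
$$\dim E_r^k=\sharp\{i\,\mid\,\lambda_i^k(h)=O(h^{2r})\ \mbox{ as }\ h\downarrow 0\}.$$
\end{The}

We obtain it by comparing $\Delta_h$ with an operator whose dependence on $h$ is explicit. In $\S$\ref{section:normal-form} we split the space of smooth forms into graded, mutually orthogonal subspaces $\Hc,V_0,\dots,V_n$, independent of $h$, such that $\Hc\oplus\bigoplus_{s\geq r}V_s\simeq E_r$. Each $V_r$ carries a positive definite Laplacian $Q_r$ built from $d_r$, with $Q_0=\Delta''$ on $V_0=(\ker\Delta'')^\perp$. Let $\mu_1^k(h)\leq\mu_2^k(h)\leq\cdots$ be the eigenvalues in degree $k$ of the {\bf model Laplacian}
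\begin{equation}\label{eqn:model}
\Box_h:=0\oplus Q_0\oplus h^2Q_1\oplus\dots\oplus h^{2n}Q_n\qquad\mbox{on}\quad\Hc\oplus V_0\oplus V_1\oplus\dots\oplus V_n.
\end{equation}

\begin{The}\label{The:comparison} There is a constant $C=C(X,\,\omega)$ such that
$$(1+Ch)^{-1}\,\mu_i^k(h)\leq\lambda_i^k(h)\leq(1+Ch)\,\mu_i^k(h)\qquad\mbox{for all $i$, all $k$ and all } 0<h\leq 1.$$
\end{The}

Popovici's proof of Theorem \ref{The:count} follows that of \'Alvarez L\'opez and Kordyukov [ALK00] for Riemannian foliations, which builds on [MM90] and [For95]. It has two halves. The inequality ``$\leq$'' comes from a variational principle. The inequality ``$\geq$'' comes from a compactness argument for approximate eigenforms, which treats $r=1$, $r=2$ and $r\geq 3$ separately and involves the pseudo-differential Laplacian of [Pop16]. Here both inequalities, for all $r$, come from a single change of variables (Proposition \ref{Prop:normal-form}).

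Several of our ingredients are borrowed. The splitting of forms along the pages and the variational formula in $\S$\ref{subsection:variational} are those of [ALK00] and [Pop17]. The stability of the spectrum under bounded isomorphisms of complexes goes back to Dodziuk [Dod82] and Gromov--Shubin [GS91]. Algebraically, Proposition \ref{Prop:normal-form} is the canonical form of a filtered complex [Bar94] (see [Ste21] for double complexes). Le Peutrec, Nier and Viterbo [LNV13] used that form to compute small eigenvalues of the Witten Laplacian. Leading terms like those in Theorem \ref{The:comparison} appear, for the small eigenvalues of certain foliations, in [For95]. What we add is the observation that the canonical form can be reached on the whole space of smooth forms by an $L^2$-bounded operator, which the rescaling brings within $O(h)$ of the identity.

We take for granted only the Hodge theory of elliptic complexes, the construction of the spectral sequence of a filtered complex and Demailly's identity. No result of [Pop17] is used.

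\begin{Not}{\rm We write $C^\infty_{p,\,q}$, $C^\infty_k$ and $C^\infty_\bullet$ for the smooth complex-valued forms of bidegree $(p,\,q)$, of degree $k$ and of all degrees. The symbols $\ip{\cdot}{\cdot}$, $\|\cdot\|$, $\dist$ and $\perp$, the formal adjoints $P^\star$ and the word ``bounded'' all refer to the $L^2$ inner product of $\omega$. Brackets are graded commutators, so $[\tau,\,\tau^\star]=\tau\tau^\star+\tau^\star\tau$. The $k$-th Betti number of $X$ is $b_k$. A subscript $h$ always denotes the parameter, and a subscript $r$ a page.}
\end{Not}

\section{The rescaled differential and its Laplacian}\label{section:rescaling}

Let $\theta_h$ be multiplication by $h^p$ on $(p,\,q)$-forms. If an operator $P$ raises the holomorphic degree by exactly $j$, then
\begin{equation}\label{eqn:theta}
\theta_hP\theta_h^{-1}=h^jP.
\end{equation}
In particular, $d_h=\theta_hd\theta_h^{-1}$. So $(C^\infty_\bullet,\,d_h)$ is the image of the De Rham complex under a bundle automorphism, and is an elliptic complex with the same cohomology. By Hodge theory, $\Delta_h$ has discrete spectrum, its eigenforms are smooth, and its kernel in degree $k$ has dimension $b_k$.

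Popovici also considers the Laplacian $\Delta_{\omega_h}$ of $d$ for the rescaled inner product $h^{-2n}\ip{\theta_hu}{\theta_hv}$. The map $h^{-n}\theta_h$ is an isometry from this inner product to the original one and carries $d$ to $d_h$. Hence $\Delta_h=\theta_h\Delta_{\omega_h}\theta_h^{-1}$, and Theorems \ref{The:count} and \ref{The:comparison} apply equally to $\Delta_{\omega_h}$.

\section{The Fr\"olicher differentials and a normal form for $d$}\label{section:normal-form}

\subsection{The pages as spaces of forms}\label{subsection:pages}

Let $F^p:=\bigoplus_{j\geq p}C^\infty_{j,\,\bullet}$, and let $x^{(p)}$ be the component of holomorphic degree $p$ of a form $x$. For $r\geq 0$, consider the following subspaces of $C^\infty_{p,\,q}$:
\begin{align*}
Z_r^{p,\,q}&:=\{x^{(p)}\,\mid\,x\in F^p\cap C^\infty_{p+q},\ \ dx\in F^{p+r}\},\\
B_r^{p,\,q}&:=\{(dy)^{(p)}\,\mid\,y\in F^{p-r+1}\cap C^\infty_{p+q-1},\ \ dy\in F^p\}.
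\end{align*}
Omitting the bidegree means summing over all $(p,\,q)$. The usual construction of the spectral sequence of the filtration $F$ (see [McC01, Theorem 2.6], or [ALK00, $\S$2.1] for the version with leading components) reads
$$E_r=Z_r/B_r,\qquad d_r[x^{(p)}]=[(dx)^{(p+r)}],\qquad\ker d_r=Z_{r+1}/B_r,\qquad\Ima d_r=B_{r+1}/B_r.$$
These spaces form a chain
$$0=B_0\subset B_1\subset\dots\subset B_{n+1}\subset Z_{n+1}\subset\dots\subset Z_1\subset Z_0=C^\infty_\bullet,$$
with $B_1=\Ima\db$ and $Z_1=\ker\db$. Since $F^{n+1}=0$, nothing changes after $r=n+1$. Thus $E_{n+1}=E_\infty$, whose dimension in degree $k$ is $b_k$.

Recall the orthogonal decomposition $C^\infty_\bullet=\Ima\db\oplus\ker\Delta''\oplus\Ima\db^\star$. For $r\geq 1$, the spaces $B_r$ and $Z_r$ lie between $\Ima\db$ and $\ker\db$, so each is the sum of $\Ima\db$ and a subspace of the finite-dimensional space $\ker\Delta''$. Therefore every term of the chain has an orthogonal complement in the next one. For $0\leq r\leq n$, we define bigraded spaces $S_r$, $T_r$, $V_r$ and $\Hc$ by the orthogonal sums
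$$Z_r=Z_{r+1}\oplus S_r,\qquad B_{r+1}=B_r\oplus T_r,\qquad V_r:=S_r\oplus T_r,\qquad Z_{n+1}=B_{n+1}\oplus\Hc.$$
Then $S_0=\Ima\db^\star$ and $T_0=\Ima\db$, while $\Hc,V_1,\dots,V_n$ lie in $\ker\Delta''$. Moreover,
\begin{equation}\label{eqn:splitting}
C^\infty_\bullet=\Hc\oplus\bigoplus_{r=0}^n(S_r\oplus T_r)\qquad\mbox{and}\qquad E_r\simeq\Hc\oplus\bigoplus_{s\geq r}V_s.
\end{equation}

The differential $d_r$ induces an isomorphism $Z_r/Z_{r+1}\to B_{r+1}/B_r$, that is, an isomorphism
$$\delta_r:S_r\longrightarrow T_r\qquad\mbox{of type }(r,\,1-r).$$
We extend $\delta_r$ by zero to the other summands of $C^\infty_\bullet$ in (\ref{eqn:splitting}). In particular, $\delta_0=\db$.

\begin{Def}\label{Def:model} We put
$$D:=\sum_{r=0}^n\delta_r,\qquad D_h:=\theta_hD\theta_h^{-1}=\sum_{r=0}^nh^r\delta_r,\qquad Q_r:=(\delta_r\delta_r^\star+\delta_r^\star\delta_r)_{|V_r}.$$
\end{Def}

Clearly $D_h^2=0$. Each $Q_r$ preserves degrees, and it is positive definite because $\delta_r:S_r\to T_r$ is bijective. Since $D_h$ vanishes on $\Hc$ and acts as $h^r\delta_r$ on each of the mutually orthogonal spaces $V_r$, its Laplacian $D_hD_h^\star+D_h^\star D_h$ is the operator $\Box_h$ of (\ref{eqn:model}).

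\subsection{Conjugating $d$ to the sum of the differentials}\label{subsection:conjugation}

\begin{Prop}\label{Prop:normal-form} There is a {\bf bounded}, degree-preserving linear map $U:C^\infty_\bullet\to C^\infty_\bullet$ such that
$$dU=UD\qquad\mbox{and}\qquad(U-1)F^p\subset F^{p+1}\quad\mbox{for all }p.$$
\end{Prop}

\noindent{\it Proof.} We define $U$ on each summand of (\ref{eqn:splitting}).

\vspace{1ex}

$\bullet$ {\bf On $\Hc$.} Let $u$ run over a basis of $\Hc^{p,\,q}$. Since $u\in Z_{n+1}$, there is a $d$-closed form $x\in F^p$ with $x^{(p)}=u$. Put $Uu:=x$.

\vspace{1ex}

$\bullet$ {\bf On $S_r$.} We arrange that, for all $u\in S_r^{p,\,q}$,
\begin{equation}\label{eqn:lift}
Uu\in u+F^{p+1}\qquad\mbox{and}\qquad dUu\in\delta_ru+F^{p+r+1}.
\end{equation}
For $r=0$, take $Uu:=u$. For $r\geq 1$, let $u$ run over a basis of $S_r^{p,\,q}$, and pick $x\in F^p$ with $x^{(p)}=u$ and $dx\in F^{p+r}$. By the definition of $\delta_r$, the form $(dx)^{(p+r)}-\delta_ru$ lies in $B_r$. So it equals $(dy)^{(p+r)}$ for some $y\in F^{p+1}$ with $dy\in F^{p+r}$. Then $Uu:=x-y$ satisfies (\ref{eqn:lift}).

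\vspace{1ex}

$\bullet$ {\bf On $T_r$.} As $\delta_r:S_r\to T_r$ is bijective, we may put $U(\delta_ru):=dUu$ for $u\in S_r$.

\vspace{1ex}

The identity $dU=UD$ holds on $S_r$ by this last definition, and both sides vanish on $\Hc$ and on $T_r$. The operator $U-1$ raises the filtration on $\Hc$ by construction, and on $S_r$ and $T_r$ by (\ref{eqn:lift}).

It remains to see that $U-1$ is bounded on each of the finitely many orthogonal summands. All are finite-dimensional except $S_0$ and $T_0$. On $S_0$, it vanishes. On $T_0$, it is the map $\db u\mapsto\partial u$, with $u\in S_0=\Ima\db^\star$. Such a form $u$ is orthogonal to $\ker\Delta''$ and satisfies $\db^\star u=0$. G{\aa}rding's inequality and the spectral gap of $\Delta''$ therefore give
$$\|\partial u\|^2\leq C_1\,\big(\ip{\Delta''u}{u}+\|u\|^2\big)\leq C_2\,\ip{\Delta''u}{u}=C_2\,\|\db u\|^2,$$
with constants independent of $u$. \hfill $\Box$

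\begin{Cor}\label{Cor:U_h} The operator $U_h:=\theta_hU\theta_h^{-1}$ is an automorphism of $C^\infty_\bullet$ with $d_hU_h=U_hD_h$. There is a constant $C_0$ such that $\|U_h\|,\ \|U_h^{-1}\|\leq 1+C_0h$ for all $0<h\leq 1$.
\end{Cor}

\noindent{\it Proof.} Since $(1-U)^{n+1}=0$, the operator $U$ has the bounded inverse $\sum_{j=0}^n(1-U)^j$. Thus each of $U$ and $U^{-1}$ has the form $1+R_1+\dots+R_n$, where $R_j$ raises the holomorphic degree by exactly $j$. The $R_j$ are bounded because the bigrading is orthogonal. By (\ref{eqn:theta}), conjugation by $\theta_h$ turns such an operator into $1+hR_1+\dots+h^nR_n$, whence the estimate. The same conjugation turns $dU=UD$ into $d_hU_h=U_hD_h$. \hfill $\Box$

\section{The small eigenvalues of the rescaled Laplacian}\label{section:eigenvalues}

\subsection{A variational formula}\label{subsection:variational}

Fix $h>0$ and let $P$ be either $d_h$ or $D_h$. In both cases $P^2=0$, and in each degree $k$ the Laplacian $PP^\star+P^\star P$ has a Hilbert basis of smooth eigenforms, with eigenvalues tending to infinity and a kernel of dimension $b_k$. For $d_h$, this was noted in $\S$\ref{section:rescaling}. For $D_h$, it follows from (\ref{eqn:model}) and the ellipticity of $\Delta''$.

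For $\lambda\geq 0$, let $N_P^k(\lambda)$ be the number of eigenvalues $\leq\lambda$ of this Laplacian in degree $k$. Let $f_P^k(\lambda)$ be the largest dimension of a subspace of $C^\infty_k/\ker P$ on which
\begin{equation}\label{eqn:rayleigh}
\|Pu\|^2\leq\lambda\,\dist(u,\,\ker P)^2,
\end{equation}
and put $f_P^{-1}:=0$. The following formula is standard, and we include its proof for completeness.

\begin{Lem}\label{Lem:variational} We have $N_P^k(\lambda)=b_k+f_P^{k-1}(\lambda)+f_P^k(\lambda)$.
\end{Lem}

\noindent{\it Proof.} Both $P$ and $P^\star$ commute with the Laplacian. An eigenform with eigenvalue $\sigma>0$ satisfies $u=\sigma^{-1}PP^\star u+\sigma^{-1}P^\star Pu$, so the $\sigma$-eigenspace is the orthogonal sum of an exact part, in $\Ima P$, and a coexact part, in $\Ima P^\star$. Moreover, $P$ maps the coexact part in degree $k-1$ isomorphically onto the exact part in degree $k$, with inverse $\sigma^{-1}P^\star$. It thus suffices to show that $f_P^k(\lambda)$ is the number of coexact eigenvalues $\leq\lambda$ in degree $k$.

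Let $(e_j)$ be the union of orthonormal bases of the coexact parts in degree $k$, with eigenvalues $\sigma_j>0$. The $e_j$ are orthogonal to $\ker P$, and they can be completed to a Hilbert basis by elements of $\ker P$. Hence, for $u\in C^\infty_k$,
$$\dist(u,\,\ker P)^2=\sum_j|\ip{u}{e_j}|^2,\qquad\|Pu\|^2=\ip{P^\star Pu}{u}=\sum_j\sigma_j\,|\ip{u}{e_j}|^2.$$
So (\ref{eqn:rayleigh}) holds on the span of the $e_j$ with $\sigma_j\leq\lambda$. Any subspace of $C^\infty_k/\ker P$ of larger dimension contains a non-zero class orthogonal to all these $e_j$, and this class violates (\ref{eqn:rayleigh}). \hfill $\Box$

\subsection{Proofs of Theorems \ref{The:comparison} and \ref{The:count}}\label{subsection:proofs}

\noindent{\bf Proof of Theorem \ref{The:comparison}.} Let $0<h\leq 1$ and $\kappa:=1+C_0h$. By Corollary \ref{Cor:U_h}, $U_h$ maps $\ker D_h$ onto $\ker d_h$, and for every form $u$ we have
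$$\|d_hU_hu\|\leq\kappa\,\|D_hu\|,\qquad\dist(u,\,\ker D_h)\leq\kappa\,\dist(U_hu,\,\ker d_h).$$
So $U_h$ sends a subspace satisfying (\ref{eqn:rayleigh}) for $(D_h,\,\lambda)$ to a subspace of the same dimension satisfying it for $(d_h,\,\kappa^4\lambda)$. By Lemma \ref{Lem:variational},
$$N^k_{D_h}(\lambda)\leq N^k_{d_h}(\kappa^4\lambda)\qquad\mbox{for all }\lambda\geq 0.$$
Taking $\lambda=\mu_i^k(h)$ gives $\lambda_i^k(h)\leq\kappa^4\mu_i^k(h)$. The same argument with $U_h^{-1}$ gives $\mu_i^k(h)\leq\kappa^4\lambda_i^k(h)$. Finally, $\kappa^4\leq 1+Ch$ for a suitable $C$. \hfill $\Box$

\vspace{2ex}

\noindent{\bf Proof of Theorem \ref{The:count}.} Choose $a>0$ below the spectra of $Q_0,\dots,Q_n$, and $A$ above the finite spectra of $Q_1,\dots,Q_n$. Fix $r\geq 1$ and let $0<h\leq 1$. On $\Hc\oplus\bigoplus_{s\geq r}V_s\simeq E_r$, the eigenvalues of $\Box_h$ are at most $Ah^{2r}$. On its orthogonal complement $\bigoplus_{s<r}V_s$, they are at least $ah^{2r-2}$. Hence
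$$\mu_i^k(h)\leq Ah^{2r}\quad\mbox{if }i\leq\dim E_r^k,\qquad\qquad\mu_i^k(h)\geq ah^{2r-2}\quad\mbox{if }i>\dim E_r^k.$$
By Theorem \ref{The:comparison}, the $\lambda_i^k(h)$ satisfy the same bounds with other constants. So $\lambda_i^k(h)=O(h^{2r})$ if and only if $i\leq\dim E_r^k$. \hfill $\Box$

\section{Degeneration under the torsion hypothesis}\label{section:degeneration}

Nothing from $\S\S$\ref{section:rescaling}--\ref{section:eigenvalues} is used here. For every Hermitian metric, the following identities, adjoint to each other, hold on smooth forms ([Dem84], see also [Dem97, VII, $\S$1]):
\begin{equation}\label{eqn:demailly}
[\db^\star,\,L]=i(\partial+\tau),\qquad[\Lambda,\,\db]=-i(\partial^\star+\tau^\star).
\end{equation}

\begin{Lem}\label{Lem:closed} Let $u\in\ker\Delta''$. If $\tau u=0$, then $\partial u=0$. If $\tau^\star u=0$, then $\partial^\star u=0$.
\end{Lem}

\noindent{\it Proof.} We have $\db u=0$ and $\db^\star u=0$. If $\tau u=0$, then (\ref{eqn:demailly}) gives $i\,\partial u=\db^\star Lu$, while $\db\partial u=-\partial\db u=0$. So $\partial u\in\Ima\db^\star\cap\ker\db=\{0\}$. If $\tau^\star u=0$, then (\ref{eqn:demailly}) gives $i\,\partial^\star u=\db\Lambda u$, while $\db^\star\partial^\star u=-\partial^\star\db^\star u=0$. So $\partial^\star u\in\Ima\db\cap\ker\db^\star=\{0\}$. \hfill $\Box$

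\vspace{2ex}

\noindent{\bf Proof of Theorem \ref{The:degeneration}.} Since $\ip{[\tau,\,\tau^\star]u}{u}=\|\tau u\|^2+\|\tau^\star u\|^2$, hypothesis (\ref{eqn:hyp}) and Lemma \ref{Lem:closed} give
$$\ker\Delta''\subset\ker\Delta'$$
in degrees $1,\dots,n$. This also holds in degree $0$, because holomorphic functions on $X$ are locally constant. If $\ast$ is the Hodge star, the bijection $u\mapsto\ast\bar u$ from $k$-forms to $(2n-k)$-forms commutes with $\Delta'$ and with $\Delta''$, so the inclusion holds in all degrees. Conjugation exchanges the two kernels, so they are equal.

A form in this common kernel is killed by $d$ and $d^\star$. Thus $\ker\Delta''\subset\ker\Delta$, and $\dim E_1^k\leq b_k$ for every $k$. But $\dim E_1^k\geq\dim E_\infty^k=b_k$ on any compact complex manifold. Hence $\ker\Delta''=\ker\Delta$ and $E_1=E_\infty$. \hfill $\Box$

\begin{Rem}{\rm Under (\ref{eqn:hyp}), the pure-type components of a $\Delta$-harmonic form are $\Delta$-harmonic, so the Hodge filtration defines a pure Hodge structure on each De Rham cohomology group. Together with degeneration at $E_1$, this is equivalent to the $\partial\db$-lemma [DGMS75, (5.21)]. Popovici asks whether a non-K\"ahler manifold can satisfy (\ref{eqn:hyp}). We do not settle this, but any example must be a $\partial\db$-manifold.}
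\end{Rem}

\vspace{3ex}

\noindent{\bf References.}

\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{1ex}

[ALK00]\, J.A. \'Alvarez L\'opez, Y.A. Kordyukov --- {\it Adiabatic Limits and Spectral Sequences for Riemannian Foliations} --- Geom. Funct. Anal. {\bf 10} (2000), 977--1027.

[Bar94]\, S.A. Barannikov --- {\it The Framed Morse Complex and Its Invariants} --- Adv. Soviet Math. {\bf 21} (1994), 93--115.

[Dem84]\, J.-P. Demailly --- {\it Sur l'identit\'e de Bochner-Kodaira-Nakano en g\'eom\'etrie hermitienne} --- Lecture Notes in Math. {\bf 1198}, Springer (1986), 88--97.

[Dem97]\, J.-P. Demailly --- {\it Complex Analytic and Differential Geometry} --- online book, Institut Fourier, Grenoble.

[DGMS75]\, P. Deligne, Ph. Griffiths, J. Morgan, D. Sullivan --- {\it Real Homotopy Theory of K\"ahler Manifolds} --- Invent. Math. {\bf 29} (1975), 245--274.

[Dod82]\, J. Dodziuk --- {\it Eigenvalues of the Laplacian on Forms} --- Proc. Amer. Math. Soc. {\bf 85} (1982), 437--443.

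[For95]\, R. Forman --- {\it Spectral Sequences and Adiabatic Limits} --- Commun. Math. Phys. {\bf 168} (1995), 57--116.

[GS91]\, M. Gromov, M.A. Shubin --- {\it Von Neumann Spectra near Zero} --- Geom. Funct. Anal. {\bf 1} (1991), 375--404.

[LNV13]\, D. Le Peutrec, F. Nier, C. Viterbo --- {\it Precise Arrhenius Law for $p$-Forms: The Witten Laplacian and Morse-Barannikov Complex} --- Ann. Henri Poincar\'e {\bf 14} (2013); arXiv:1105.6007.

[McC01]\, J. McCleary --- {\it A User's Guide to Spectral Sequences} --- 2nd edition, Cambridge University Press (2001).

[MM90]\, R.R. Mazzeo, R.B. Melrose --- {\it The Adiabatic Limit, Hodge Cohomology and Leray's Spectral Sequence for a Fibration} --- J. Diff. Geom. {\bf 31} (1990), 185--213.

[Pop16]\, D. Popovici --- {\it Degeneration at $E_2$ of Certain Spectral Sequences} --- Internat. J. Math. {\bf 27} (2016), no. 14; arXiv:1601.04781.

[Pop17]\, D. Popovici --- {\it Adiabatic Limit and the Fr\"olicher Spectral Sequence} --- Pacific J. Math. {\bf 300} (2019), 121--158; arXiv:1709.04332, whose numbering we follow.

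[Ste21]\, J. Stelzig --- {\it On the Structure of Double Complexes} --- J. London Math. Soc. {\bf 104} (2021), 956--988.

[Wil19]\, S.O. Wilson --- {\it Harmonic Symmetries for Hermitian Manifolds} --- arXiv:1906.02952.

\endgroup

\end{document}
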